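\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stmt}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title{How inhomogeneous is ``locally homogeneous turbulence''?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow whose initial velocity has homogeneous increments and vanishes at a reference point does not in general keep homogeneous increments. We give an exact identity for the defect, valid at all times for any Galilean-invariant dynamics. For smooth data, incremental homogeneity survives if and only if the initial velocity gradient is nilpotent. This establishes the three-dimensional extension anticipated by Frisch, Bec and Aurell. For Leray--Hopf solutions with Gaussian $k^{-5/3}$ data, the law of the increments, averaged over a region of size $R$, lies at a distance $\sim\kappa t^2R^{-4/3}$ from the homogeneous law, uniformly in the infrared cutoff. For the Burgers equation with fractional Brownian data of index $H$ we find the position-dependent correction of order $|x|^{2H-2}$ to every structure function.
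\end{abstract}

\maketitle

Velocity increments have been the basic objects of turbulence theory since Kolmogorov's first 1941 paper.\cite{k41} They have finite variance even when the energy diverges at low wavenumbers, and their statistics may be translation invariant when those of the velocity are not. This is \emph{incremental homogeneity}. Kolmogorov's \emph{local homogeneity} asks for more. He observed the flow from a frame moving with the velocity found at a reference point and time, and he required the statistics of the increments to depend neither on that point nor on that velocity.

Frisch, Bec and Aurell\cite{fba} asked whether the equations of motion allow this. They found numerically that, for the Burgers equation with Brownian data, the second-order structure function depends on position, and they traced the effect to a random Galilean transformation. They announced a perturbative proof for smooth data, without details, and expected it to extend to the three-dimensional Euler and Navier--Stokes equations. They concluded that local homogeneity can hold only asymptotically, far from the reference point.

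Valageas\cite{val09} later solved the Brownian case exactly and showed that homogeneity is recovered far from the origin. Earlier, Carraro and Duchon\cite{cd} and Bertoin\cite{bertoin} had obtained solutions with independent homogeneous increments, in a statistical sense and on a half-line respectively. These works rest on the Markov property. For the Navier--Stokes equations, Hill\cite{hill} and Gkioulekas\cite{gk} examined which homogeneity assumptions remove the sweeping terms from the moment equations. We know of no proof that incremental homogeneity is lost in three dimensions, and of no rate for its recovery beyond the Brownian case.

We first derive an exact identity for the defect of homogeneity (Theorem~1). We then apply it to the Burgers equation (Theorem~2), to smooth data (Theorem~3) and to the infrared limit of Navier--Stokes flow (Theorem~4).

Let the initial velocity $w$ be a continuous random field on $\mathbb R^d$ with $w(0)=0$. We assume that, for some $0<h<1$,
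\begin{equation}
M=1+\sup_y \frac{|w(y)|}{(1+|y|)^{h}}
\end{equation}
has moments of all orders. By Kolmogorov's continuity criterion this holds for Gaussian fields whose increments have variance at most $C|r|^{2H}$, with $H<h$. Let $v\in L^2_{\rm loc}$ be the velocity at time $t$. We write $\theta_xv$ for the field $v(x+\cdot)$ modulo additive constants, an element of $X=L^2_{\rm loc}/\mathbb R^d$, and $P_x$ for its law. Incremental homogeneity means that $P_x$ does not depend on $x$.

Introduce the ballistic, or Zel'dovich,\cite{zel} map $B(y)=y+tw(y)$. Our only dynamical assumption is that, for every $y$,
\begin{equation}
\big(w(y+\cdot)-w(y),\ \theta_{B(y)}v\big)\overset{\rm law}{=}\big(w,\ \theta_0v\big).
\label{cov}
\end{equation}
This holds if $w$ is incrementally homogeneous and $v$ is given by a solution operator that commutes with translations and Galilean transformations. It also holds, with no uniqueness assumption, if a solution $u$ is jointly homogeneous with its data $u_0$ and, as in Ref.~\onlinecite{fba}, we pass to Kolmogorov's frame:
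\begin{equation}
w=u_0-u_0(0),\quad v(x)=u\big(x+tu_0(0),t\big)-u_0(0).
\label{pin}
\end{equation}

Fix a smooth even probability density $g$ supported in the unit ball, and put $\tilde w=g*w$ and
\begin{gather*}
\tilde B(y)=y+t\tilde w(y),\qquad J(y)=\det\nabla\tilde B(y),\\
J=J(0),\qquad \eta=\tilde B(0).
\end{gather*}
For a smooth, compactly supported probability density $\varphi$ let
\[
P_\varphi=\int\varphi(x)P_x\,dx,\qquad D_\varphi=\int\varphi\big(\eta-B(y)\big)\,dy ,
\]
and $\varphi_R=R^{-d}\varphi(\cdot/R)$. Thus $D_\varphi$ is the smoothed density of ballistic particles. For measures, $\|\cdot\|$ is the total variation norm, the supremum over observables with $|F|\le1$. For random variables, $\|\cdot\|_2$ is the root mean square.

\stmt{Theorem 1} \emph{Under (\ref{cov}), $P_{\varphi_R}$ converges in total variation as $R\to\infty$ to a translation-invariant probability law $\bar P$, independent of $\varphi$ and $g$. For every bounded measurable $F$ on $X$,}
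\begin{equation}
\bar P(F)=\av{JF(\theta_\eta v)},\quad P_\varphi(F)=\av{JD_\varphi F(\theta_\eta v)}.
\label{id}
\end{equation}

The proof is a change of reference point. It is an instance of the mass-transport principle of Palm theory,\cite{mecke,lt} and is related to the Jacobian weighting that connects Eulerian and Lagrangian averages.\cite{zirbel} The transport is by ballistic motion, whatever the true dynamics.

Moving the reference point to $-y$ replaces $B(z)$ and $\tilde B(z)$ by $B(z-y)-B(-y)$ and $\tilde B(z-y)-B(-y)$, and $\theta_zv$ by $\theta_{z+B(-y)}v$. Hence (\ref{cov}) gives
\begin{multline*}
\av{J\,\varphi(\eta-B(y))F(\theta_\eta v)}\\
=\av{J(-y)\,\varphi(\tilde B(-y))F(\theta_{\tilde B(-y)}v)}.
\end{multline*}
Integrate over $y$. The last integrand vanishes for $|y|>CM^C$ and is bounded by $CM^C$, so Fubini's theorem applies. Since $\tilde w$ grows sublinearly, $\tilde B$ is a proper map of degree one. Therefore $\int f(\tilde B(y))J(y)\,dy=\int f\,dx$ for bounded $f$ of compact support, even when $\tilde B$ is not injective. This proves the second identity in (\ref{id}).

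Define $\bar P$ by the first identity. For the density $\varphi_R(\cdot-x)$ we have
\[
D=\int\varphi\Big(\frac{\eta-x-tw(Rz)}{R}-z\Big)dz .
\]
This tends to $1$ as $R\to\infty$ and is bounded by $CM^C$. Thus $\|P_{\varphi_R(\cdot-x)}-\bar P\|\le\av{|J|\,|D-1|}\to0$. It follows that $\bar P$ is a probability law, that it does not depend on $g$, and that it is invariant under translation by any $x$. This completes the proof.

By truncation, (\ref{id}) and the convergence $P_{\varphi_R}(F)\to\bar P(F)$ extend to observables for which $|F(\theta_xv)|$ is at most $(1+|x|)^C$ times a variable with all moments. Note also that $v$ is incrementally homogeneous if and only if $P_x=\bar P$ for all $x$.

We turn to the one-dimensional inviscid Burgers equation. Let $w$ be two-sided fractional Brownian motion, with $\av{w(y)^2}=|y|^{2H}$ and $0<H<1$. The solution is $v(x)=(x-a(x))/t$, where $a(x)$ is the largest minimizer of
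\begin{equation}
\int_0^aw(y)\,dy+\frac{(x-a)^2}{2t}.
\label{hl}
\end{equation}
Every minimizer satisfies $a+tw(a)=x$, so that $|v(x)|\le CM^C(1+|x|)^h$. Take $F(\theta_xv)=(v(x+r)-v(x))^p$, and write $S_p(x,r,t)=P_x(F)$ and $\bar S_p(r,t)=\bar P(F)$. We have $\bar S_0=1$. Also $\bar S_1=0$, because $P_{\varphi_R}(F)=O(R^{h-1})$ when $p=1$.

\stmt{Theorem 2} \emph{For $r,t>0$ and every integer $p\ge1$, $\bar S_p$ is differentiable in $r$ and, as $|x|\to\infty$,}
\begin{gather}
S_p(x,r,t)=\bar S_p+\big[H(2H-1)\,t\,C_p+o(1)\big]|x|^{2H-2},
\label{tail}\\
C_p=\frac{t}{1-H}\big(p\bar S_p-Hr\,\partial_r\bar S_p\big)-pr\bar S_{p-1}.\nonumber
\end{gather}

The idea is that the distant reference point acts like a weak uniform velocity gradient, whose effect is fixed by a symmetry. Similar reasoning underlies the consistency relations of cosmology.\cite{val14} We use the Cameron--Martin formula\cite{janson} and the fact that a compactly supported $c\in C^2$ with $c(0)=0$ is an admissible shift of $w$, of squared norm proportional to $\int|q|^{1+2H}|\hat c(q)|^2dq$.

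We treat the point $-x$ with $x\to+\infty$; the other sign is identical. Put $I=[x/2,2x]$ and $K=x^\delta$, with $\delta>0$ small. A quantity is \emph{negligible} if it is $O(x^{-n})$ for every $n$, as is the probability that $M>K$. The sign $\lesssim$ denotes a bound up to a factor $x^{C\delta}$, with $C$ independent of $\delta$.

First we smooth in $x$. By Galilean invariance, moving the observation point by $z$, with $|z|\le1$, amounts to adding the constant $-z/t$ to the data. With negligible error, the minimization (\ref{hl}) at $-x$ and $-x+r$ may be restricted to $-I$, which makes $|F|\le Cx^p$. On $-I$ the added constant agrees with an admissible shift of norm $C|z|x^{-H}$. Hence $S_p$ changes by at most $C|z|x^p$ plus a negligible term. Choose $\varphi$ supported within $x^{-p-2}$ of $-x$ and bounded by $Cx^{p+2}$. Then (\ref{id}) gives
\begin{gather}
S_p(-x,r,t)-\bar S_p=\av{GD_\varphi}+O(x^{-2}),\label{GD}\\
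G=J\big(F(\theta_\eta v)-\bar S_p\big),\qquad \av G=0.\nonumber
\end{gather}

Next we localize. Let $G_K$ be $G$ with the minimization restricted to $[-K,K]$. It is measurable with respect to the $\sigma$-field $\mathcal F_K$ generated by $w$ on that interval. It equals $G$ unless $M\ge cK^{1-h}$. Thus $\|G-G_K\|_2$ and $\av{G_K}$ are negligible, and $\|G_K\|_2$ is bounded. With $\psi(z)=\varphi(-z)$ and $Z(y)=tw(y)-\eta$, we may also replace $D_\varphi$ by
\[
D_I=\int_I\psi\big(y+Z(y)\big)\,dy ,
\]
since the two agree when $M\le K$. It remains to evaluate $\av{G_KD_I}$.

For $c\in C^2[-2K,2K]$ with $c(0)=0$, let $\Lambda[c]$ be the variable in the closed linear span of $\{w(z):|z|\le K\}$ such that $\av{\Lambda[c]\,w(z)}=c(z)$ for $|z|\le K$. Cutting $c$ off smoothly outside $[-K,K]$ shows that $\Lambda[c]$ exists and that
\begin{equation}
\|\Lambda[c]\|_2\le CK^2\|c'\|_{C^1[-2K,2K]}.
\label{Lam}
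\end{equation}
Given $\mathcal F_K$, $Z(y)$ is Gaussian with a mean $\mu(y)$ and the nonrandom variance $s(y)^2=t^2y^{2H}-\|\mu(y)+\eta\|_2^2$. Differentiating the covariance of $w$ gives, for $y\ge4K$,
\begin{equation}
\mu'(y)=t\Lambda[c_y],\quad c_y(z)=H\big(y^{2H-1}-(y-z)^{2H-1}\big).
\label{mu}
\end{equation}
So $\|\mu^{(j)}(y)\|_2\le CK^2y^{2H-1-j}$ for $j=1,2,3$, while $\|\mu(4K)\|_2\le CK$. It follows that $s=O(x^H)$, $s'=O(x^{H-1})$ and $s''=O(x^{H-2})$ on $I$. We also use $\sup_I|f|\le\int_I(2|f|/x+|f'|)$ and the equivalence of Gaussian moments. They show that, outside an event of negligible probability, uniformly on $I$,
\[
|\mu|\lesssim1+x^{2H-1},\quad|\mu'|\lesssim x^{2H-2},\quad|\mu''|\lesssim x^{2H-3}.
\]

The conditional mean of $D_I$ is the average, over a standard normal $\zeta$, of $\int_I\psi(y+\mu(y)+\zeta s(y))\,dy$. Values $|\zeta|>K$ contribute negligibly. For $|\zeta|\le K$ and $z$ in the support of $\psi$, the equations
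\[
y_1+\mu(y_1)+\zeta s(y_1)=z,\qquad y_0+\zeta s(y_0)=z
\]
have unique solutions in $I$. They satisfy $|y_1-x|\lesssim x^H$ and $|y_1-y_0|\lesssim1+x^{2H-1}$. The bounds above then give
\[
\frac1{1+\mu'(y_1)+\zeta s'(y_1)}=\frac1{1+\zeta s'(y_0)}-\mu'(x)+E,
\]
with $|E|\lesssim x^{H-2}+x^{3H-3}$. For small $\delta$ this error is $o(x^{2H-2})$. Changing variables from $y$ to $z$, we see that the conditional mean of $D_I$ is a bounded nonrandom number, minus $\mu'(x)$, plus $o(x^{2H-2})$. The nonrandom number drops out because $\av{G_K}$ is negligible. Finally, $c_x(z)-H(2H-1)x^{2H-2}z$ has a derivative of $C^1$ norm $\lesssim x^{2H-3}$ on $[-2K,2K]$. So (\ref{GD})--(\ref{mu}) yield
\begin{equation}
S_p-\bar S_p=\big[-H(2H-1)\,t\,\chi_K+o(1)\big]x^{2H-2},
\label{chi}
\end{equation}
where $\chi_K=\av{G_K\Lambda[z]}$ and $z$ stands for the identity function.

To find the limit of $\chi_K$, let $\Gamma(\lambda)$ and $\Gamma_K(\lambda)$ be the means of $G$ and $G_K$ for the data $w(y)+\lambda y$, the constant $\bar S_p$ being held fixed. They differ negligibly, uniformly for $|\lambda|\le1/(2t)$. The Cameron--Martin formula and (\ref{Lam}) give
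\[
|\Gamma_K(\lambda)-\Gamma_K(0)-\lambda\chi_K|\le C\lambda^2K^4\quad(|\lambda|\le K^{-5}).
\]
Hence $|\Gamma(\lambda)/\lambda-\chi_K|\le C/K$ for $K^{-6}\le|\lambda|\le K^{-5}$. For large $K$, this range overlaps that of any $K'\in[K,2K]$. So $\chi_K$ converges, and its limit is $\Gamma'(0)$.

Put $b=1+\lambda t$. Completing the square in (\ref{hl}) shows that the solution with data $w+\lambda y$ is $[\lambda x+v(x/b,t/b)]/b$. Its weight $J$ and its point $\eta$ are $b$ times those of $w$ at time $t/b$. By (\ref{id}),
\[
\Gamma(\lambda)=b^{1-p}\sum_{j=0}^p\binom pj(\lambda r)^j\bar S_{p-j}\Big(\frac rb,\frac tb\Big)-b\bar S_p(r,t).
\]
Self-similarity gives
\[
b^{-p}\bar S_p(r/b,t/b)=b^{-p/(1-H)}\bar S_p\big(rb^{H/(1-H)},t\big).
\]
Since $\Gamma'(0)$ exists, induction on $p$ shows that $\bar S_p$ is differentiable in $r$, and then $\Gamma'(0)=-C_p$. With (\ref{chi}), Theorem~2 is proved.

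The coefficient in (\ref{tail}) is not degenerate. We have $C_1=-r$, and $C_2$ is positive somewhere in every interval $[r,2r]$. Otherwise $\bar S_2(2r)\ge2^{2/H}\bar S_2(r)$, whereas Minkowski's inequality gives $\bar S_2(nr)\le n^2\bar S_2(r)$. Then $\bar S_2$ would vanish at all multiples of $r$, although $\bar S_2\sim r^{2H}$ at large $r$ by scaling and (\ref{id}). The position dependence seen in Ref.~\onlinecite{fba} therefore occurs for every $H\ne1/2$, with an algebraic tail, $|x|^{-4/3}$ at $H=1/3$. The Brownian case simulated there is the only one in which this tail vanishes.

We now consider smooth data, in any dimension. Suppose that $w$ is $C^1$ and that $\nabla w(0)$ has all moments. The proof of Theorem~1 then works with $\tilde w=w$ and $\eta=0$, Fubini's theorem being justified by the Cauchy--Schwarz inequality. Write $\det(1+t\nabla w(0))=1+\sum_{k=1}^dt^k\sigma_k$. By the translation invariance of $\bar P$,
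\begin{equation}
P_x(F)=\bar P(F)-\sum_{k=1}^dt^k\av{\sigma_kF(\theta_xv)} .
\label{poly}
\end{equation}
This is exact at all times, since $v$ is the solution at time $t$. In three-dimensional incompressible flow $\sigma_1=0$, and $\sigma_2$ and $-\sigma_3$ are the familiar invariants $Q$ and $R$ of the initial velocity gradient.

\stmt{Theorem 3} \emph{Let $w$ be as above. Suppose that (\ref{cov}) holds at each time and that $v\to w$ in $L^2_{\rm loc}$, in probability, as $t\to0$. If $\nabla w(0)$ is almost surely nilpotent, then $v$ is incrementally homogeneous at all times. Otherwise there is $t_0>0$ such that it is incrementally homogeneous at no time in $(0,t_0)$.}

Indeed, nilpotency means that all $\sigma_k$ vanish, so the first claim follows from (\ref{poly}). Otherwise, let $k$ be the first index for which $\sigma_k$ is not almost surely zero, and suppose that $P_0=\bar P$ along a sequence $t\to0$. Dividing (\ref{poly}) by $t^k$ gives $\av{\sigma_kF(\theta_0w)}=0$ for every bounded continuous $F$. As $\sigma_k$ is a measurable function of $\theta_0w$, it must vanish, a contradiction.

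Parallel shear flows thus keep their incremental homogeneity. No nonconstant smooth Burgers flow in one dimension does, nor does any Euler or Navier--Stokes flow for which $Q$ or $R$ is nonzero with positive probability.

For the three-dimensional Navier--Stokes equations the defect of the second-order structure function is explicit. In a periodic box of side $L$ take
\begin{equation}
u_0(x)=\sum_{q\ne0}\alpha_q\Pi_q\xi_q\,e^{iq\cdot x}.
\label{data}
\end{equation}
Here $\alpha_q=\alpha_{-q}\ge0$, $\Pi_q$ projects orthogonally to $q$, and the $\xi_q$ are standard complex Gaussian vectors, independent except that $\xi_{-q}=\xi_q^*$. Let $u$ be \emph{any} random Leray--Hopf solution that is jointly homogeneous with $u_0$, and define $w$ and $v$ by (\ref{pin}). Such solutions exist: every initial law of finite mean energy is realized by a measure on Leray--Hopf solutions,\cite{vf,frt} which can be averaged over translations. Here $\bar P$ is the usual law of the increments of $u(t)$.

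Let $\alpha_q$ decay rapidly. The energy inequality allows us to use (\ref{poly}) for $|v(x+r)-v(x)|^2$ integrated against a test function of $x$. Leray--Hopf solutions attain their data strongly in $L^2$, so the leading correction is $-t^2\av{\sigma_2|\delta w|^2}$, with $\delta w=w(x+r)-w(x)$ and $\sigma_2=-\frac12\partial_jw_i\,\partial_iw_j$. Wick's theorem gives, in the sense of distributions in $x$,
\begin{multline}
S_2(x,r,t)-\bar S_2(r,t)\\
=t^2\sum_{q,q'}\alpha_q^2\alpha_{q'}^2\,(q\cdot q')\sin^2\!\vartheta\;e_qe_{q'}+o(t^2).
\label{S2}
\end{multline}
Here $e_q=e^{iq\cdot x}(e^{iq\cdot r}-1)$ and $\vartheta$ is the angle between $q$ and $q'$. The sum has zero mean over $x$. At $x=r=0$ its Laplacian in $r$ is $-2\sum\alpha_q^2\alpha_{q'}^2(q\cdot q')^2\sin^2\vartheta$. So $S_2$ depends on $x$ as soon as two excited wavevectors are neither parallel nor orthogonal. This is the extension expected in Ref.~\onlinecite{fba}.

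We come to the infrared limit, at an arbitrary fixed time. In (\ref{data}) take
\begin{equation}
\alpha_q=(2\pi/L)^{3/2}|q|^{-3/2-H},\qquad 0<H<1/2 .
\label{spec}
\end{equation}
The energy spectrum is proportional to $k^{-1-2H}$, and $H=1/3$ is Kolmogorov's case. As $L\to\infty$ the moments of $M$ stay bounded for any $h>H$, and $w$ converges in law, locally uniformly, to a self-similar Gaussian field $w_\infty$. With $\psi(y)=\varphi(-y)$ and $f^\circ=f-(g*f)(0)$, define two continuous functions on $X$:
\[
\Phi_1(f)=\int f_i^\circ\,\partial_i\psi,\qquad\Phi_2(f)=\frac12\int f^\circ_if^\circ_j\,\partial_i\partial_j\psi .
\]

\stmt{Theorem 4} \emph{For the data (\ref{spec}) and any jointly homogeneous Leray--Hopf solutions with viscosity $\nu$,
\begin{equation}
\|P_{\varphi_R}-\bar P\|=\big(\kappa+o(1)\big)\,t^2R^{2H-2}
\label{rate}
\end{equation}
as $tR^{H-1}\to0$, $\nu t/R^2\to0$ and $L/R\to\infty$. The constant is $\kappa=\av{|\Phi_2(w_\infty)|}>0$.}

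The defect is thus the square of the ratio of $t$ to the turnover time $R^{1-H}$. Positivity of $\kappa$ follows from Wick's theorem, which gives for the variance of $\Phi_2(w_\infty)$
\[
\frac12\iint|\hat\psi(q+q')|^2\frac{|q\times q'|^4}{(|q|\,|q'|)^{5+2H}}\,dq\,dq'>0 .
\]
The rest of the proof has a kinematic part and a dynamical part. The first is the following statement.

\stmt{Lemma} \emph{Let $(w_n,v_n)$ satisfy (\ref{cov}) at times $\epsilon_n\to0$, each moment of $M_n$ being bounded in $n$. Suppose that $w_n\to w_\infty$ in law, locally uniformly, and that $v_n-w_n\to0$ in $L^2_{\rm loc}$, in probability. Take $m=1$, or $m=2$ if the $w_n$ are divergence-free. Then $\epsilon_n^{-m}\|P_\varphi-\bar P\|\to\av{|\Phi_m(w_\infty)|}$.}

To see this, Taylor expand $D_\varphi=\int\psi(y+\epsilon_nw_n^\circ(y))\,dy$. All integrands are supported in a ball of radius $CM_n^C$, and the first-order term vanishes for divergence-free fields. Since $J=1+O(\epsilon_nM_n^C)$, (\ref{id}) gives, uniformly for $|F|\le1$,
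\[
\epsilon_n^{-m}(P_\varphi-\bar P)(F)=\av{\Phi_m(w_n)F(\theta_\eta v_n)}+O(\epsilon_n).
\]
This yields the upper bound. For the lower bound take $F=\tanh(\Phi_m/\beta)$. Because $\eta\to0$, the difference $F(\theta_\eta v_n)-F(\theta_0w_n)$ tends to zero in probability. The right side therefore tends to the mean of $\Phi_m\tanh(\Phi_m/\beta)$ at $w_\infty$. Letting $\beta\to0$ proves the Lemma.

Now rescale lengths by $R$ and velocities by $R^H$. The data keep the form (\ref{spec}), and the time becomes $\epsilon=tR^{H-1}$. In the new units $\epsilon\to0$, $\nu\epsilon\to0$ and $L\to\infty$. By the Lemma, it suffices to show that $v-w\to0$ in probability, in $L^2_{\rm loc}$. We compare $u$ with a smooth Euler flow, after a splitting of the data in the spirit of Calder\'on.\cite{calderon} Fix $h\in(H,1/2)$, let $[\cdot]_h$ denote the H\"older seminorm on $\mathbb R^3$, and put
\[
N(U)=[U]_h+\|\nabla U\|_\infty+[\nabla U]_{1/2}.
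\]
All constants below are independent of $L$.

Write $u_0=\sum_{j\in\mathbb Z}\mathrm{curl}\,A_j$, where the Gaussian field $A_j$ has wavenumbers in $[2^{-j-1},2^{1-j}]$ and root mean square at most $C2^{j(1+H)}$. Let $\varrho_j=2^{-3j}\varrho(2^{-j}\cdot)$, where $\varrho$ is a Schwartz function whose Fourier transform is $1$ for $1/2\le|q|\le2$. Set
\[
W=\sum_{j\ge-n}\mathrm{curl}\,\varrho_j*\big(A_j\,\mathbf 1\{|A_j|\le\Theta2^{j(1+h)}\}\big).
\]
The $l$th derivatives of the $j$th term are bounded by $C_l\Theta2^{j(h-l)}$. Hence $N(W)\le C(n,\Theta)$ in every realization. Markov's inequality with moments of order $\gamma>2$ gives, at each point,
\[
\|u_0-W\|_2\le C2^{-nH}+C_\gamma\sum_{j\ge-n}2^{jH}\big(\Theta2^{j(h-H)}\big)^{1-\gamma/2}.
\]
The series converges for large $\gamma$. Given $\beta>0$, we choose $n$ and then $\Theta$ so that $\av{|u_0-W|^2}\le\beta$. We write $C_\beta$ for constants that depend on this choice.

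Let $U$ be the smooth periodic Euler flow with data $W$. Its pressure $p$ satisfies
\begin{equation}
\|\nabla p\|_\infty+\|\nabla^2p\|_\infty+[\nabla^2p]_{1/2}\le CN(U)^2 .
\label{press}
\end{equation}
Indeed, let $p_j$ be the Littlewood--Paley piece of $p$ at length $2^j$. For $j<0$, the equation $-\Delta p=\partial_kU_i\,\partial_iU_k$ gives $\|\nabla^lp_j\|_\infty\le C2^{j(5/2-l)}N^2$. For $j\ge0$, use $-\Delta p=\partial_i\partial_k[(U_i-c_i)(U_k-c_k)]$, with the constant $c$ equal to the value of $U$ at the point considered. This gives $\|\nabla^lp_j\|_\infty\le C2^{j(2h-l)}N^2$, which is summable for $l\ge1$ because $2h<1$. Together these bounds prove (\ref{press}).

Along fluid trajectories, $U$ changes at the rate $-\nabla p$ and $\nabla U$ at the rate $-(\nabla U)^2-\nabla^2p$. Separations change at a relative rate at most $N$. So $N(t)\le N(0)+C\int_0^tN^2$. A smooth Euler flow continues as long as its gradient stays bounded.\cite{mb} Hence $U$ exists, with $N(U)\le C_\beta$, up to a time $1/C_\beta$. Since accelerations are bounded by (\ref{press}),
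\begin{equation}
\big|U(x+\epsilon W(x),\epsilon)-W(x)\big|\le C_\beta\epsilon .
\label{ball}
\end{equation}

Let $e=u-U$, and let an overbar denote the average over the box. Combine the energy inequality for $u$ with its weak formulation tested against $U$. This gives the usual relative energy inequality,\cite{lions}
\[
\overline{|e(\epsilon)|^2}\le\overline{|e(0)|^2}+\int_0^\epsilon\Big(2N\,\overline{|e|^2}+\frac\nu2N^2\Big)dt .
\]
By Gronwall's lemma and homogeneity, $\av{|e(\epsilon)|^2}\le2\beta$ once $\epsilon$ and $\nu\epsilon$ are small enough.

It remains to pass to the moving frame, whose velocity $u_0(0)$ is not bounded as $L\to\infty$. For small $\epsilon$, the map $y\mapsto y+\epsilon W(y)$ is a diffeomorphism of the torus with Jacobian at least $1/2$. Averaging over the reference point $y$ shows that, for any ball $\mathcal B$,
\begin{equation}
\Big\langle\int_{\mathcal B}|e(x+\epsilon W(0),\epsilon)|^2dx\Big\rangle\le4\beta|\mathcal B| .
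\label{err}
\end{equation}
The further shift $\epsilon(u_0(0)-W(0))$ tends to zero in probability and is absorbed by enlarging the ball. Now
\begin{multline*}
v(x)-w(x)=e(x+\epsilon u_0(0),\epsilon)+[W(x)-u_0(x)]\\
+[U(x+\epsilon u_0(0),\epsilon)-W(x)].
\end{multline*}
By (\ref{err}) and the choice of $W$, the first two terms are $O(\sqrt\beta)$ in probability, in $L^2$ of any fixed ball. By (\ref{ball}), the third is at most $C_\beta\epsilon(1+|x|+|u_0(0)-W(0)|)$. As $\beta$ is arbitrary, Theorem~4 is proved.

Incremental homogeneity therefore fails at any given $t>0$ in all large enough boxes. It is not restored by removing the cutoff. The lower bound came from a bounded continuous observable $F$ that does not depend on $L$. For suitable fixed $R'\gg R\gg1$ and all large $L$,
\[
P_{\varphi_R}(F)-P_{\varphi_{R'}}(F)\ge\tfrac12\kappa t^2R^{2H-2}.
\]
This inequality passes to every limit in law as $L\to\infty$, whether $\nu$ is fixed or tends to zero.

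The Lemma also applies, with $m=1$, to the Burgers problem of Theorem~2, because $v(x)=w(a(x))$ and $a(x)\to x$ locally uniformly as $t\to0$. There the distance is asymptotic to $\av{|\Phi_1(w)|}\,tR^{H-1}$ for every $H$, including $1/2$. Incompressibility thus doubles the exponent of the rate of recovery.

These results also bear on Kolmogorov's second requirement, independence of the reference velocity. Take the data $w+c$, with $c$ independent of $w$, so that the requirement holds initially at the origin. Given $c$, the increments seen from the origin at time $t$ have the law $P_{-ct}$. If $c$ has a positive density, they remain independent of $c$ exactly when $P_x$ does not depend on $x$. The two parts of Kolmogorov's hypothesis then fail together. If instead $c$ has the density $V^{-3}\varphi(-c/V)$, the unconditioned law is $P_{\varphi_R}$ with $R=Vt$. For the Kolmogorov spectrum, (\ref{rate}) shows that its distance to the homogeneous law is asymptotically $\kappa(t^{1/2}/V)^{4/3}$.

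One question remains open. Theorem~4 concerns all observables at once, and its lower bound uses separations comparable to $R$. At a fixed separation, the quadratic form of $\sigma_2$ in (\ref{poly}) suggests a Navier--Stokes analogue of (\ref{tail}) decaying as $|x|^{4H-4}$. We have not proved this. It would require control of the response of small scales to a distant perturbation, which is not available for weak solutions.

\end{document}
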